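\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
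\newtheorem*{remark}{Remark}

\begin{document}

\title[Watkins's conjecture over $\FF_q(T)$]{Watkins's conjecture for
elliptic curves over a rational function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the function field analogue of Watkins's conjecture: for $q$
odd, the degree of a Drinfeld modular parametrization of an elliptic
curve over $\FF_q(T)$ of rank $r$ is divisible by $2^r$. For curves
without rational $2$-torsion, the order of the whole $2$-Selmer group
divides the degree.
\end{abstract}

\maketitle

\section{Introduction}

M.~Watkins \cite{watkins} has conjectured that the modular degree of an
elliptic curve over $\QQ$ of rank $r$ is divisible by $2^r$. The purpose
of this paper is to prove the analogous statement over function fields,
which was formulated by J.~Caro \cite{caro}.

Let $K=\FF_q(T)$ with $q$ odd. An elliptic curve $E$ over $K$ is called
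\emph{modular} if it has split multiplicative reduction at $\infty$. If
its conductor is $\fn\infty$, it is then covered over $K$ by the Drinfeld
modular curve $X_0(\fn)$, and its \emph{modular degree} $m_E$ is the
least degree of such a covering. The conjecture, posed in \cite{caro} in
characteristic at least $5$, is that $2^{\rank E(K)}$ divides $m_E$. The
ranks of these curves are known to be unbounded.

Caro proved the conjecture for semistable curves once the constant field
has been enlarged so as to split $\fn$, for a family of curves of
D.~Ulmer, and for twists of a curve with rational $2$-torsion by
polynomials with many prime factors. S.~Bhakta, S.~Krishnamoorthy, and
S.~K.~Pasupulati \cite{bkp} weakened the condition on the constant field
under further hypotheses on $E$. In these results the powers of $2$ come
from Atkin-Lehner involutions, as in \cite{dk, cp}, and from Euler
factors. We use instead the Galois cohomology of $\Sym^2E$, and obtain
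the following for modular elliptic curves of arbitrary conductor:
\begin{itemize}
\item (Theorem \ref{T:Main}) $2^{\rank E(K)}$ divides $m_E$, and the rank
  may be replaced by the corank of the $2^\infty$-Selmer group;

\item (Theorem \ref{T:Irred}) if $E(K)[2]=0$, then $\#\Sel_2(E/K)$
  divides $m_E$, with a further factor $2$ for all but at most one of
  the finite places of multiplicative reduction;

\item (Corollary \ref{C:Odd}) if $m_E$ is odd, then $L(E,1)\neq 0$.
\end{itemize}
The idea of mapping $\Sel_2(E)$ to a Selmer group of the symmetric square
is due to N.~Dummigan \cite{dummigan}. He used it to deduce the
conjecture for a class of curves over $\QQ$ from a hypothetical $2$-adic
$R=\mathbb{T}$ theorem. For unconditional results over $\QQ$ see
\cite{ce, cp, kk, ks}. Our proof rests on Grothendieck's trace formula
with $2$-adic coefficients, so it does not settle the conjecture over
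$\QQ$, nor does it apply in characteristic~$2$.

\section{Preliminaries} \label{S:pre}

\subsection*{Notation}

We write $\nu$ for the $2$-adic valuation, and $\ell(B)=\nu(\#B)$ for the
length of a finite abelian $2$-group $B$. Let $G$ be the absolute Galois
group of $K$. For each place $v$ we fix decomposition and inertia groups
$G_v\supset I_v$. We write $q_v$ for the order of the residue field,
$\Fr_v$ for a geometric Frobenius, and $\sigma_v$ for an element of $I_v$
generating its maximal pro-$2$ quotient.

Throughout, $E$ is a modular elliptic curve of conductor $\fn\infty$.
Note that $\fn\neq1$, as $X_0(1)$ has genus $0$. Let $S$ be the set of
places of bad reduction, including $\infty$, and $S_a$ the subset where
the reduction is additive. Let $r$ be the $\ZZ_2$-corank of
$\Sel_{2^\infty}(E/K)$. It is an isogeny invariant, and
$\rank E(K)\le r$.

By a \emph{pole} we mean a place $v$ with $n_v=n_v(E):=-\ord_v j(E)>0$.
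At a pole $E$ is a quadratic twist of a Tate curve, and we call the
generator of $\mu_2\subset E[2]$ the \emph{toric point} at $v$. In a
suitable basis of the Tate module $T_2E$, whose first vector reduces to
the toric point, $G_v$ acts by upper triangular matrices and $\sigma_v$
acts by $\pm\mat{1}{n_v}{0}{1}$. An isogeny of degree $2$ doubles $n_v$
if it kills the toric point, and halves $n_v$ otherwise.

Let $W$ be the space of endomorphisms of trace $0$ of $T_2E\otimes\QQ$.
It is self-dual under the trace form, and
\[
 L(\Sym^2E,s)=\prod_v\det\bigl(1-q_v^{-s}\Fr_v\mid W(-1)^{I_v}\bigr)^{-1}.
\]
For a finite set $R$ of places, let $L_R(s)$ be this function with the
factors at $R$ removed, and put $L_R=L_R(2)$. The eigenvalues of $\Fr_v$
on $W(1)^{I_v}$ have absolute value $q_v^{-1}$ or $q_v^{-2}$. Thus
$W(1)^{G_v}=0$, and for $v\notin R$,
\begin{equation}\label{E:Euler}
 \nu(L_{R\cup\{v\}})=\nu(L_R)+e_v,\qquad
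 e_v:=\nu\bigl(\det(1-\Fr_v\mid W(1)^{I_v})\bigr).
\end{equation}

\subsection*{The degree of a modular parametrization}

Let $\Gamma=\Gamma_0(\fn)\subset\GL_2(\FF_q[T])$, and let $\cY$ be the
set of oriented edges of the Bruhat-Tits tree at $\infty$. For
$e\in\cY$, let $w(e)$ be the order of its stabilizer in
$\Gamma/\FF_q^\times$. The Petersson norm of a cuspidal harmonic cochain
$f$ for $\Gamma$ is
$(f,f)=\frac12\sum_{e\in\Gamma\backslash\cY}f(e)^2/w(e)$.

\begin{theorem}[Gekeler-Reversat \cite{gr}; Gekeler {\cite[\S3]{gekeler}}]
\label{T:Gekeler}
The isogeny class of $E$ contains a curve $E_0$, the strong Weil curve,
with a parametrization $X_0(\fn)\to E_0$ through which every
parametrization of a curve in the class factors, up to translation. Its
degree is
\[
 m_{E_0}=(f,f)/n_\infty(E_0),
\]
where $f$ is the primitive $\ZZ$-valued newform attached to $E$.
\end{theorem}

In particular $m_{E_0}$ divides $m_E$. For square-free $\fn$ the next
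result is contained in the work of M.~Papikian \cite{papikian}; see also
\cite{pal}. We include the computation because the exact factors at the
additive places will matter.

\begin{proposition}\label{P:Degree}
One has $L_{S_a}\neq0$ and
$\nu(m_E)\ge\nu(L_{S_a})-\nu(n_\infty(E_0))$.
\end{proposition}

\begin{proof}
Put $\pi=1/T$, and let $e(k,x)$ be the edge represented by
$\mat{\pi^k}{x}{0}{1}$. The Fourier expansion of $f$ \cite{gekeler2} is
\[
 f(e(k,x))=Cq^{2-k}\sum_{\substack{0\ne a\in\FF_q[T]\\ \deg a\le k-2}}
 \lambda(a)\psi(ax).
\]
Here $\lambda(a)$ is the coefficient of $L(E,s)$ at the ideal $(a)$, and
$\psi(x)$ is a non-trivial character of $\FF_q$ evaluated at the
coefficient of $\pi$ in $x$. The constant $C=-f(e(2,\pi))$ is an
integer.

Let $h(e(k,x))=q^{-k}$, and let $h=0$ on the edges of opposite
orientation. With $\Gamma_\infty$ the upper triangular subgroup of
$\Gamma$, form the Eisenstein series
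$\cE(e,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}h(\gamma e)^s$. It
has a simple pole at $s=1$ whose residue is independent of $e$
\cite{harder}. We compute it at $e=e(0,0)$. There the series is
$\sum|d|^{-2s}$, taken over coprime pairs $(c,d)$ with $d$ monic,
$\fn\mid c$ and $|c|<|d|$. For $d$ prime to $\fn$, M\"obius inversion
shows that the number of such $c$ is $\varphi(d)/|\fn|$, with an error
bounded by the number of divisors of $d$. If $\zeta$ is the zeta function
of $K$ without its factors at $S$, it follows that as $s\to1$,
\[
 \cE(e,s)\sim\frac{\zeta(2s-1)}{|\fn|\,\zeta(2s)}
 \sim\frac{\zeta(s)}{2|\fn|\,\zeta(2)}.
\]

The $\Gamma_\infty$-orbits of the edges $e(k,x)$ with given $k$ have
total weight $q^{k-1}/(q-1)$. Unfolding and applying Parseval's identity,
we find
\[
 \sum_{e\in\Gamma\backslash\cY}\frac{f(e)^2\cE(e,s)}{w(e)}
 =\frac{C^2q^{1-2s}}{1-q^{-s-1}}\sum_{a\ \mathrm{monic}}
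   \frac{\lambda(a)^2}{|a|^{s+1}}
 =C^2q^{1-2s}\,\frac{\zeta(s)L_{S_a}(s+1)}{\zeta(2s)}.
\]
Comparing residues gives $(f,f)=C^2q^{-1}|\fn|L_{S_a}$. As $q$ is odd,
the proposition follows from Theorem~\ref{T:Gekeler}.
\end{proof}

\subsection*{Curves of odd rank}

The following argument is well known over $\QQ$ \cite{ce}.

\begin{lemma}\label{L:Parity}
If $r$ is odd, then $m_E$ is even.
\end{lemma}

\begin{proof}
By the parity theorem \cite{ty}, the root number of $E$ is $(-1)^r=-1$.
The local root number at $\infty$ is $-1$, so the Fricke involution
$w_\fn$ fixes $f$. Hence $\phi\circ w_\fn-\phi$ is constant, where
$\phi:X_0(\fn)\to E_0$ is the parametrization. Let $n$ be the monic
generator of $\fn$ and let $u\in\FF_q^\times$ be a non-square. Then
$w_\fn$ is induced by $z\mapsto u/(nz)$, which fixes the point
$\sqrt{u/n}\notin K_\infty$ of the Drinfeld upper half plane. So
$\phi\circ w_\fn=\phi$. Since $w_\fn$ exchanges the cusps $0$ and
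$\infty$, it has order $2$, and $\deg\phi$ is even.
\end{proof}

\section{Selmer groups and special values} \label{S:Selmer}

In this section $\Lambda$ is any $G$-stable lattice in $W$, with dual
lattice $\Lambda^*$. Put
\[
 M=W/\Lambda,\qquad M^*=W(1)/\Lambda^*(1).
\]
For a place $v$, let $D_v\subset M$ and $D_v^*\subset M^*$ be the images
of $W^{I_v}$ and $W(1)^{I_v}$, and let $\Phi_v\subset H^1(K_v,M)$ be the
subgroup of unramified classes. For a finite set $R$ of places, let $H_R$
be the group of classes in $H^1(K,M)$ which are unramified outside~$R$.

Suppose that $v$ is a pole, and let $M_v^0\subset M$ be the image of the
upper triangular matrices. The filtration $0\subset D_v\subset
M_v^0\subset M$ is $G_v$-stable, with successive quotients
$(\QQ_2/\ZZ_2)(1)$, $\QQ_2/\ZZ_2$ and $(\QQ_2/\ZZ_2)(-1)$. The map
$\sigma_v-1:M_v^0/D_v\to D_v$ is surjective. We let $b_v$ be the length
of its kernel, and $c_v$ the length of the image of $(M/D_v)^{G_v}$ in
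$M/M^0_v$.

\begin{lemma}\label{L:Local}
Let $v$ be a pole.
\begin{enumerate}
\item[(a)] The group $\Phi_v$ is generated by two elements, and
  $\ell(\Phi_v)=b_v+c_v$.
\item[(b)] The images of $M^G$ in $M/M_v^0$ and in $M/D_v$ have lengths
  at most $c_v$ and $\ell(\Phi_v)$ respectively.
\item[(c)] The maps $H^1(K_v,D_v)\to H^1(K_v,M)$ and
  $H^1(I_v,D_v)\to H^1(I_v,M)$ are zero.
\end{enumerate}
\end{lemma}

For a set $Z$ of poles disjoint from $R$, define
\[
 \Theta(R,Z)=
 \begin{cases}
  (M^*)^G\cap\bigcap_{v\notin Z}D_v^* & \text{if } R=\emptyset,\\
  0 & \text{if } R\neq\emptyset.
 \end{cases}
\]
Part (a) of the next proposition is a function field form of the
Bloch-Kato formula; compare M.~Flach \cite{flach} over $\QQ$.

\begin{proposition}\label{P:BK}
Suppose that $\Theta(R,\emptyset)=0$.
\begin{enumerate}
\item[(a)] The groups $H_R$ and $M^G$ are finite, and
  $\nu(L_R)=\ell(H_R)-\ell(M^G)$.
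\item[(b)] The cokernel of $H_R\to\bigoplus_{v\in Z}\Phi_v$ has length at
  most $\ell(\Theta(R,Z))$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{L:Local}]
The group $B=M^{I_v}/D_v$ is a finite subgroup of
$M/D_v\cong(\QQ_2/\ZZ_2)^2$. As $\Fr_v-1$ is surjective on $D_v$, we have
$\Phi_v\cong B/(\Fr_v-1)B$. So $\Phi_v$ has two generators, and it has
the same length as $B^{\Fr_v}$.

The kernel of $B^{\Fr_v}\to M/M_v^0$ has length $b_v$, because $G_v$ acts
trivially on $M_v^0/D_v$. If $a\in M$ is $G_v$-invariant modulo $D_v$,
then $(\sigma_v-1)a$ lies in $D_v=(\sigma_v-1)M_v^0$, so $a$ can be
changed by an element of $M_v^0$ so as to define an element of
$B^{\Fr_v}$. The image of $B^{\Fr_v}$ in $M/M_v^0$ therefore has length
$c_v$. This gives (a), and (b) follows since $M^G$ maps to $B^{\Fr_v}$.

Both $W^{G_v}$ and $W(1)^{G_v}$ vanish. By local duality and the Euler
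characteristic formula,
\begin{equation}\label{E:LocVan}
 H^1(K_v,W)=H^1(K_v,W(1))=0.
\end{equation}
Thus $H^1(K_v,M)$ is finite, while
$H^1(K_v,D_v)=K_v^\times\otimes\QQ_2/\ZZ_2$ is divisible. This proves the
first half of (c). The second half holds because
$H^1(I_v,M)\cong M/(\sigma_v-1)M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:BK}]
Let $\Sigma$ be the union of $R$ with the set of places where $W$ is
ramified. Put $U=\PP^1-\Sigma$ and $\Ubar=U\otimes\overline{\FF}_q$. The
geometric monodromy group of $E$ is open in $\SL_2(\ZZ_2)$ \cite{igusa},
so $W$ has no geometric invariants or coinvariants. Grothendieck's trace
formula and Poincar\'e duality then give
\begin{equation}\label{E:Trace}
 L_\Sigma=\det\bigl(1-\Fr\mid H^1_c(\Ubar,W(1))\bigr)
 =\det\bigl(1-\Fr^{-1}\mid H^1(\Ubar,W)\bigr),
\end{equation}
and this number is non-zero by Proposition~\ref{P:Degree}. As $\Ubar$ is
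affine, $H^1(\Ubar,M)$ is the quotient of $H^1(\Ubar,W)$ by a lattice. So
its Frobenius invariants have length $\nu(L_\Sigma)$. Since
$H^0(\Ubar,M)$ is finite, the Hochschild-Serre sequence yields
\begin{equation}\label{E:Open}
 \nu(L_\Sigma)=\ell(H^1(U,M))-\ell(M^G).
\end{equation}
In the same way $H^1(I_v,M)$ is the quotient by a lattice of
$H^1(I_v,W)$, which is dual to $W(1)^{I_v}$. Hence
$H^1(K_v,M)/\Phi_v=H^1(I_v,M)^{\Fr_v}$ has length $e_v$.

Now consider the localization map
\begin{equation}\label{E:Loc}
 H^1(U,M)\to\bigoplus_{v\in Z}H^1(K_v,M)\ \oplus
 \bigoplus_{v\in\Sigma-(R\cup Z)}H^1(K_v,M)/\Phi_v .
\end{equation}
The unramified subgroups are exact annihilators under local duality. By
the Poitou-Tate sequence \cite[Thm.~I.4.10]{milne:ADT}, the cokernel of
\eqref{E:Loc} is therefore dual to a quotient of the group of classes
$y\in H^1(U,\Lambda^*(1))$ which are trivial at $R$ and unramified
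outside $R\cup Z$.

The image of such a class in $H^1(U,W(1))$ is locally trivial at every
place of $\Sigma$, by \eqref{E:LocVan} and the vanishing of $W(1)^{G_v}$.
So it comes from $H^1_c(U,W(1))$, which is zero by \eqref{E:Trace}. Hence
$y$ is the boundary of a unique $t\in(M^*)^G$. The boundary of $t$ is
unramified at $v$ exactly when $t\in D_v^*$, and it is trivial at $v$
only when $t=0$. Thus the cokernel of \eqref{E:Loc} has length at most
$\ell(\Theta(R,Z))$, which proves (b). For $Z=\emptyset$ the map
\eqref{E:Loc} is surjective with kernel $H_R$, and (a) follows from
\eqref{E:Euler} and \eqref{E:Open}.
\end{proof}

\section{Curves without rational $2$-torsion} \label{S:Irred}

Let $\mu$ be the number of finite places at which $E$ has multiplicative
reduction. If $E$ is semistable, then $\mu\ge1$.

\begin{theorem}\label{T:Irred}
Suppose that $E(K)[2]=0$. Then $m_E$ is divisible by
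$2^{\mu-1}\cdot\#\Sel_2(E/K)$ if $E$ is semistable, and by
$2^{\mu}\cdot\#\Sel_2(E/K)$ otherwise.
\end{theorem}

\begin{proof}
There is an isogeny of odd degree from $E$ to $E_0$, so we may assume
that $E=E_0$. We take $\Lambda=\End(T_2E)/\ZZ_2$, embedded in $W$ by
$A\mapsto A-\frac12\tr A$. For this lattice $b_v=\nu(n_v)$ at each pole,
and $M[2]=\End(E[2])/\FF_2$.

Sending $x\in E[2]$ to the nilpotent endomorphism with image
$\langle x\rangle$ defines an additive, $G$-equivariant injection
$E[2]\to M[2]$. This is the squaring map of \cite{dummigan}. It sends the
toric point at a pole $v$ into $D_v$. If $\omega$ denotes the common
class of the two elements of order $3$ in $\GL_2(\FF_2)$, then as
$G$-modules
\[
 M[2]=E[2]\oplus\FF_2\omega .
\]
It follows that $M^G$ is cyclic and that its element of order $2$ is
$\omega$. Since $\omega$ is not triangular in any basis,
$M^G\cap M^0_v=0$. By Lemma~\ref{L:Local}(b), at each pole
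\begin{equation}\label{E:cv}
 c_v\ge\ell(M^G)\ge1.
\end{equation}

Dually, $M^*[2]$ is the space of linear forms on $M[2]$. Its only
non-zero invariant is the trace, whereas $D_v^*[2]$ is spanned by the
lower left entry. Thus $(M^*)^G\cap D_v^*=0$ at each pole. Let $Z$ be the
set of all places of multiplicative reduction, with one finite place left
out if $E$ is semistable. Then $\Theta(S_a,Z)=0$, so
$H_{S_a}\to\bigoplus_{v\in Z}\Phi_v$ is surjective.

The decomposition of $M[2]$ makes $\Sel_2(E/K)$ a subgroup of
$H^1(K,M[2])$. Let $d$ be its dimension, and let $Q$ be its image in
$H^1(K,M)$. At a place $v$ of multiplicative reduction, the Kummer class
of a point which lifts to the uniformizing torus comes from $\mu_2$, and
so dies in the cohomology of $M$ by Lemma~\ref{L:Local}(c). All points
lift over the maximal unramified extension of $K_v$, and therefore
$Q\subset H_{S_a}$. Over $K_v$ the points which lift form a subgroup of
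index at most $2$, and of index $1$ if the reduction is split or $n_v$ is
odd. So the image of $Q$ in $\Phi_\infty$ is zero, and for finite
$v\in Z$ its image in $\Phi_v$ has length at most $\nu(n_v)$. By
Lemma~\ref{L:Local}(a) and \eqref{E:cv}, we obtain
\begin{equation}\label{E:HQ}
 \ell(H_{S_a})\ge\dim Q+\nu(n_\infty)+c_\infty+(\#Z-1).
\end{equation}

We claim that $\dim Q+c_\infty\ge d+\ell(M^G)$. If $\dim Q=d$, this is
\eqref{E:cv}. The kernel of $H^1(K,M[2])\to H^1(K,M)$ has order $2$, and
is generated by the cocycle $g\mapsto ga-a$, where $2a$ generates $M^G$.
So in the remaining case $\dim Q=d-1$ and this cocycle defines a Selmer
class. Its restriction to $G_\infty$ then comes from $\mu_2$. After
changing $a$ by an element of $M[2]$, we may thus suppose that $a$ is
$G_\infty$-invariant modulo $D_\infty$. The image of $a$ in
$M/M^0_\infty$ has order $2\cdot\#M^G$, so $c_\infty\ge\ell(M^G)+1$. This
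proves the claim.

Combining the claim with \eqref{E:HQ} and Proposition~\ref{P:BK}(a) gives
\[
 \nu(L_{S_a})\ge\nu(n_\infty)+d+\#Z-1,
\]
and the theorem follows from Proposition~\ref{P:Degree}.
\end{proof}

\section{Ranks and modular degrees} \label{S:Main}

We now prove the conjecture in general.

\begin{theorem}\label{T:Main}
Let $q$ be odd, let $E$ be a modular elliptic curve over $K=\FF_q(T)$,
and let $r$ be the corank of $\Sel_{2^\infty}(E/K)$. Then $2^r$ divides
$m_E$. In particular,
\[
 2^{\rank E(K)}\mid m_E .
\]
\end{theorem}

\begin{corollary}\label{C:Odd}
If $m_E$ is odd, then $E(K)$ and the Tate-Shafarevich group of $E$ are
finite, and $L(E,1)\ne0$.
\end{corollary}

The corollary follows because, by theorems of J.~Tate and J.~Milne
\cite{milne75}, the finiteness of one primary part of the
Tate-Shafarevich group implies the Birch and Swinnerton-Dyer conjecture
for $E$.

If $E(K)[2]=0$, then Theorem~\ref{T:Main} is a consequence of
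Theorem~\ref{T:Irred}. \emph{From now on we assume that $E(K)[2]\ne0$.}
We bound $r$ from above by descent, and $\nu(L_{S_a})$ from below by
using a lattice on which $G$ acts trivially modulo $2$.

\subsection*{Descent by an isogeny}

Up to homothety $T_2E\otimes\QQ$ has finitely many stable lattices. So
$\nu(n_\infty)$ attains a maximum $N$ on the isogeny class of $E$, say at
$E_1$. By Proposition~\ref{P:Degree},
\begin{equation}\label{E:Goal}
 \nu(m_E)\ge\nu(L_{S_a})-N .
\end{equation}
By maximality, the toric point of $E_1$ at $\infty$ is not $K$-rational.
Hence $E_1$ has exactly one rational point of order $2$. Let $E_2$ be the
quotient by this point, and $\theta:E_2\to E_1$ the dual isogeny. Then
$\ker\theta$ is generated by the toric point of $E_2$ at $\infty$, and
$\nu(2n_\infty(E_2))=N$.

The \emph{type} of a pole is the $G$-orbit of its toric point in
$E_2[2]$. We distinguish two cases:
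\begin{enumerate}
\item[(I)] $E_2(K)[2]=\ker\theta$, and there are two types;
\item[(II)] $E_2(K)[2]=E_2[2]$, and there are three types.
\end{enumerate}
Every type occurs. Indeed, the Legendre parameter of $E_2$ is a
non-constant element of $K(E_2[2])$, so it takes each of the values $0$,
$1$ and $\infty$, and these correspond to the three possible toric
points.

Put $s=\#S$ and $\alpha=\#S_a$. Let $\eps=1$ if every place of odd degree
in $S$ is a place of multiplicative reduction with the same type as
$\infty$, and let $\eps=0$ otherwise. The next lemma sharpens the descent
bound of \cite{caro} by using the condition at $\infty$.

\begin{lemma}\label{L:Descent}
One has $r\le s+\alpha-3+\eps$.
\end{lemma}

\begin{proof}
The Selmer groups of $\theta$ and of its dual $\hat\theta$ are subgroups
of $K^\times/K^{\times2}$. The usual exact sequence relating them to
$\Sel_2(E_2/K)$ gives
\[
 r\le\dim\Sel^\theta+\dim\Sel^{\hat\theta}-2 .
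\]
Both groups are unramified outside $S$. At a place of multiplicative
reduction, a $2$-isogeny which does not kill the toric point is induced
by an isomorphism of the uniformizing tori. So its Selmer classes are
unramified there, and trivial if the reduction is split.

Let $\mu_0$ be the number of places of multiplicative reduction with the
type of $\infty$, including $\infty$, and $\mu_1$ the number of the
others. The group of classes unramified outside a set of $k$ places
containing $\infty$ has dimension $k$. Hence
$\dim\Sel^\theta\le\mu_0+\alpha$. The classes in $\Sel^{\hat\theta}$ are
represented by monic polynomials of even degree supported at
$\mu_1+\alpha$ given primes, and if $\eps=0$ one of these primes has odd
degree. Hence $\dim\Sel^{\hat\theta}\le\mu_1+\alpha-1+\eps$.
\end{proof}

\subsection*{A lattice with trivial reduction}

In case (II), let $\Lambda=W\cap\End(T_2E_2)$. In case (I), choose a
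basis of $T_2E_2$ whose first vector reduces to the generator of
$\ker\theta$, and let $\Lambda$ be spanned by
\[
 X=\mat{0}{1}{0}{0},\qquad H=\mat{1}{0}{0}{-1},\qquad Y=\mat{0}{0}{2}{0}.
\]
In that case $g\in G$ acts on $T_2E_2$ by a matrix $\mat{a}{b}{2c}{d}$
with $a$ and $d$ odd. If $\delta$ is its determinant, then $g$ acts on
$W$ by
\begin{equation}\label{E:Action}
\begin{split}
 \delta\cdot gX&=a^2X-2acH-2c^2Y,\\
 \delta\cdot gH&=-2abX+(\delta+4bc)H+2cdY,\\
 \delta\cdot gY&=-2b^2X+2bdH+d^2Y.
\end{split}
\end{equation}
So in both cases $\Lambda$ is stable and $G$ acts trivially on
$\Lambda/2\Lambda$. In both cases $b_\infty=\nu(2n_\infty(E_2))=N$.

For a pole $v$, let $N_v$ generate $\Lambda^{I_v}$, and let $\varphi_v$
generate the module of $I_v$-invariant linear forms $\Lambda\to\ZZ_2$.
Then $D_v$ and $D_v^*$ are the divisible lines spanned by $N_v$ and
$\varphi_v$, and $M_v^0$ is the kernel of $\varphi_v$ on $M$.

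In case (II), $N_v$ reduces to the nilpotent endomorphism of $E_2[2]$
whose image is generated by the toric point, and
$\varphi_v=\tr(N_v\,\cdot\,)$. In case (I), the form $\frac12\tr$ is
perfect on $\Lambda$ and $\varphi_v=\frac12\tr(N_v\,\cdot\,)$. Up to a
unit, $N_v$ is then $X-2tH-2t^2Y$ if $v$ has the type of $\infty$, and
$Y+2tH-2t^2X$ if not, for some $t\in\ZZ_2$.

In either case $\varphi_v$ modulo $2$ depends only on the type of $v$,
and $\varphi_v(N_{v'})$ is odd exactly when $v$ and $v'$ have different
types. Consequently,
\begin{equation}\label{E:Trans}
 D_v\cap M^0_{v'}=0\quad\text{and}\quad D_v^*\cap D_{v'}^*=0
 \qquad\text{for poles $v$, $v'$ of different types.}
\end{equation}

\begin{lemma}\label{L:Inv}
\textup{(a)} In case \textup{(I)}, $\ell(M^G)\le c_\infty+2$, and
$(M^*)^G\cap D_v^*$ has length at most $1$ for every pole $v$.

\textup{(b)} In case \textup{(II)}, let $v$ be a pole whose type is not
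that of $\infty$. Then $\ell(M^G)\le c_\infty+\ell(\Phi_v)$. If $v$ is
the only pole of its type, then $(M^*)^G\cap D_v^*$ has length at most
$2$.
\end{lemma}

\begin{proof}
(a) Neither $E_2[2]$ nor $E_1[2]$ is rational, so in \eqref{E:Action} the
entry $b$ is odd for some $g$, and $c$ is odd for some $g$. For
$A=xX+yH+zY\in\Lambda$, the coefficient of $H$ in $gA-A$ is $2(xc+zb)$
modulo $4$.

Suppose that $A/4$ lies in $M^G\cap M^0_\infty$. Then $z$ is even, and
the congruence just stated forces $x$ to be even. The coefficient of $X$
in $gA-A$ is now $2yb$ modulo $4$, so $y$ is even as well. Thus
$M^G\cap M_\infty^0$ is contained in $M^0_\infty[2]$, which has length
$2$. The first assertion follows from Lemma~\ref{L:Local}(b).

For the second, identify $M^*$ with $M(1)$ and take $A=N_v$. Then $y$ is
even and exactly one of $x$ and $z$ is odd. The coefficient of $H$ in
$\delta\cdot gA-A$ is again $2(xc+zb)$ modulo $4$, and this is non-zero
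for some $g$. So $N_v/4$ is not invariant in $M(1)$.

(b) By \eqref{E:Trans}, the group $M^G\cap D_v$ embeds in
$M/M_\infty^0$. The first assertion then follows from
Lemma~\ref{L:Local}(b).

For the second, use a basis adapted to $v$, so that $\varphi_v$ is the
lower left entry. If $\varphi_v/8$ is invariant in $M^*$, then
$\varphi_v(gH)\equiv0\pmod 8$ for all $g\in G$. This says that the lower
left entry of every $g$ is divisible by $4$. The quotient $E_3$ of $E_2$
by the toric point at $v$ therefore has two rational points of order $2$,
and hence three. As before, each of them is the toric point of $E_3$ at
some pole. The two which are not killed by the dual isogeny $E_3\to E_2$
give two distinct poles with the type of $v$, contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{P:Bound}
Let $R\subset S_a$, and let $\Sigma$ be the union of $R$ with the set of
places where $W$ is ramified. In case \textup{(I)} let $Z=\{\infty\}$. In
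case \textup{(II)} let $Z=\{\infty,v_1\}$, where $v_1\notin R$ is a pole
whose type is not that of $\infty$. Then
\[
 \nu(L_R)-N\ \ge\ 2\,\#\Sigma+\#R-7+\eps-\ell(\Theta(R,Z)).
\]
\end{proposition}

\begin{proof}
By \eqref{E:Trans} we have $\Theta(R,\emptyset)=0$, so
Proposition~\ref{P:BK} applies. Let $U=\PP^1-\Sigma$. Since $M[2]$ is a
trivial module, $H^1(U,M[2])$ has dimension $3\,\#\Sigma$. Its elements
are homomorphisms $\xi:G\to M[2]$, and as principal divisors have degree
$0$, they satisfy
\begin{equation}\label{E:Deg}
 \sum_{v\in\Sigma}\deg(v)\,\xi(\sigma_v)=0 .
\end{equation}

The image of $G$ in $\GL(T_2E_2)$ is a pro-$2$ group. So for
$v\in\Sigma-R$ the image of $I_v$ is generated by $\sigma_v$, and
$H^1(I_v,M)\cong M/(\sigma_v-1)M\cong\QQ_2/\ZZ_2$. That $\xi$ become
unramified at $v$ in $H^1(K,M)$ is therefore one linear condition on
$\xi(\sigma_v)$. At a pole the condition is
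$\varphi_v(\xi(\sigma_v))=0$. If $\eps=1$, then by \eqref{E:Deg} the
condition at $\infty$ follows from the others. The kernel of
$H^1(K,M[2])\to H^1(K,M)$ is $M^G/2M^G$, of dimension $3$. Hence
\[
 \dim H_R[2]\ge3\,\#\Sigma-(\#\Sigma-\#R-\eps)-3=2\,\#\Sigma+\#R-3+\eps .
\]

By Lemma~\ref{L:Local}(a), the kernel of
$H_R\to\bigoplus_{v\in Z}\Phi_v$ has length at least
$\dim H_R[2]-2\,\#Z$. By Proposition~\ref{P:BK}(b), the image has length
at least $\sum_{v\in Z}\ell(\Phi_v)-\ell(\Theta(R,Z))$. Finally
$\ell(\Phi_\infty)=N+c_\infty$, so in both cases Lemma~\ref{L:Inv} gives
\[
 \sum_{v\in Z}\ell(\Phi_v)-2\,\#Z-\ell(M^G)\ge N-4 .
\]
These estimates and Proposition~\ref{P:BK}(a) give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By Lemma~\ref{L:Parity} we may assume that $r\ge2$. Then
$s+\alpha+\eps\ge5$ by Lemma~\ref{L:Descent}, and since $\alpha<s$ we
have $s\ge3$. By \eqref{E:Goal} and Lemma~\ref{L:Descent}, it suffices to
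prove
\begin{equation}\label{E:Need}
 \nu(L_{S_a})-N\ \ge\ s+\alpha-3+\eps .
\end{equation}
Proposition~\ref{P:Bound} with $R=S_a$ has $\Sigma=S$. So it gives
\eqref{E:Need} whenever $s\ge4$ and there is an admissible $Z$ with
$\Theta(S_a,Z)=0$.

\emph{Suppose first that $\alpha=0$}, so that $s\ge4$. By
\eqref{E:Trans}, it is enough to find $Z$ such that $S-Z$ contains poles
of two different types.

This is always possible in case (II). If some finite pole has the type of
$\infty$, any $v_1$ will do. If not, one of the other two types occurs at
least twice, and we take $v_1$ of that type.

In case (I) it is possible unless the toric point of $E_2$ is irrational
at every finite pole. In that event we use the lattice
$W\cap\End(T_2E_2)$ in place of $\Lambda$. For this lattice
$b_v=\nu(2n_v(E_2))$. Thus $b_\infty=N$, and $b_v\ge2$ at each finite
pole $v$, because $n_v(E_2)=2n_v(E_1)$ there. At such a pole $G$ moves
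the toric point, so it fixes neither $N_v$ nor $\varphi_v$ modulo $2$.
Hence $M^G\cap D_v=0$ and $(M^*)^G\cap D_v^*=0$. Choose distinct finite
poles $v_1$ and $v_2$. Then $\Theta(\emptyset,S-\{v_2\})=0$, and
$\ell(M^G)\le\ell(\Phi_{v_1})$ by Lemma~\ref{L:Local}(b).
Proposition~\ref{P:BK} now gives
\[
 \nu(L_\emptyset)\ge\sum_{v\in S-\{v_1,v_2\}}\ell(\Phi_v)
 \ge N+2(s-3)\ge N+s-2,
\]
which implies \eqref{E:Need}.

\emph{Suppose next that $\alpha\ge1$.} We need the Euler factors at the
places $v\in S_a$. Since $I_v$ acts through a pro-$2$ group, there are
three possibilities.
\begin{itemize}
\item If $v$ is a pole, then $e_v=\nu(q_v^2-1)$.
\item If $\sigma_v$ acts on $T_2E$ as $-1$, then $W$ is unramified at $v$
  and $e_v=\nu\bigl((q_v-1)((q_v+1)^2-a_v^2)\bigr)$. Here $a_v$ is the
  trace of Frobenius for a quadratic twist with good reduction, and it is
  even.
\item If $\sigma_v$ acts with order $4$, then its image spans $W^{I_v}$,
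  and $e_v=\nu(q_v\mp1)$ for $q_v\equiv\pm1\pmod4$.
\end{itemize}
Put $e_v'=e_v+2$ if $W$ is ramified at $v$, and $e'_v=e_v$ otherwise. As
$q_v\equiv1\pmod 8$ when $\deg v$ is even, we find that
\begin{equation}\label{E:eprime}
 e'_v\ge3,\qquad\text{and $e'_v\ge5$ if $v$ is a pole or has even
 degree.}
\end{equation}

In case (I), we have $\Theta(S_a,Z)=0$, so only $s=3$ remains. We apply
Proposition~\ref{P:Bound} with $R=\emptyset$. There is a finite pole, so
$\ell(\Theta(\emptyset,Z))\le1$ by Lemma~\ref{L:Inv}(a). With
\eqref{E:Euler} this gives
\[
 \nu(L_{S_a})-N\ge2(3-\alpha)+\sum_{v\in S_a}e_v'-8+\eps .
\]
Thus \eqref{E:Need} holds if $\sum e'_v\ge3\alpha+2$. If $\alpha=1$, then
$\eps=1$, so the additive place has even degree. If $\alpha=2$, then one
of the additive places is a pole. Either way the required inequality
follows from \eqref{E:eprime}.

In case (II), assume first that every pole whose type is not that of
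$\infty$ lies in $S_a$. Then $\alpha\ge2$. Let $v_1$ be one of these
poles, and apply Proposition~\ref{P:Bound} with the non-empty set
$R=S_a-\{v_1\}$. Since $e_{v_1}\ge3$, we get
$\nu(L_{S_a})-N\ge2s+\alpha-5+\eps$, which implies \eqref{E:Need}.

Otherwise we can take $v_1$ to be a place of multiplicative reduction.
Then $\Theta(S_a,Z)=0$, and again only $s=3$ remains. In that case
$S=\{\infty,v_1,v_0\}$, where $v_0$ is additive and is the only pole of
the third type. We have $\alpha=\eps=1$, so $v_0$ has even degree and
$e_{v_0}\ge4$. By Lemma~\ref{L:Inv}(b),
$\ell(\Theta(\emptyset,Z))\le2$. Proposition~\ref{P:Bound} with
$R=\emptyset$ gives $\nu(L_\emptyset)-N\ge-2$, and so
$\nu(L_{S_a})-N\ge2$. This is \eqref{E:Need}, and the proof is complete.
\end{proof}

\end{document}
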